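# Gomory-Hu Tree in Nearly Quadratic Time by Pairing Terminals

Claude

*Autonomous unpublished manuscript*

## Abstract

A Gomory-Hu tree records a minimum cut for every pair of vertices of an undirected graph. For sixty years, the fastest way to build one in a weighted graph was to run $n-1$ max-flows, until Abboud, Krauthgamer, Li, Panigrahi, Saranurak and Trabelsi gave an $\tilde O(n^2)$-time algorithm. We give a short proof of their theorem.

Their algorithm passes through the single-source mincuts problem. Ours groups the terminals into disjoint pairs and separates every pair, which halves the number of terminals in every part. We are free to choose the pairs, and we choose them so that a plain divide and conquer finds all their mincuts together. The proof needs no pivot, isolating cuts, cut thresholds, approximate mincuts or splitting-off, and it applies submodularity once.

## 1 Introduction

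Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and weights in $\{1,\dots,W\}$. Write $\lambda(s,t)$ for the least weight of a cut separating $s$ from $t$. This is also the value of a maximum flow between them.

**Definition 1.1 (All-Pairs Max-Flow, APMF).** Given $G$, compute $\lambda(s,t)$ for all pairs $s,t$.

All these values, with cuts attaining them, fit in a single tree.

**Theorem 1.2 (Gomory and Hu [GH61]).** *There is a weighted tree $\mathcal T$ on $V$ with the following properties. Deleting an edge of $\mathcal T$ divides $V$ in two, and the weight of the edge is the value of this cut in $G$. For all $s\ne t$, the cut of a lightest edge on the $s$–$t$ path is an $(s,t)$-mincut.*

Gomory and Hu built the tree with $n-1$ max-flows, which costs at least cubic time on dense graphs. Abboud et al. [AKL+22] were the first to do better in general. This paper gives a simpler proof of their main theorem.

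**Theorem 1.3.** *A Gomory-Hu tree of a weighted graph, and hence a solution to APMF, can be computed by a randomized Monte Carlo algorithm in $\tilde O(n^2)$ time.*

**Remarks.**

1. The notation $\tilde O$ hides powers of $\log n$ and $\log W$. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any desired constant $c$.
2. The theorem is unconditional. We use Theorem 1.2 and the four standard tools listed in Section 1.2, and no lemma of [AKL+22].
3. We do not treat the separate $m^{1+o(1)}$ bound that [AKL+22] proves for unweighted graphs.

### 1.1 Related Work

**Algorithms.** The proof in [AKL+22] reduces the tree to single-source mincuts by a random pivot, following [BHKP07, AKT20]. It reduces that problem to a promise version by the approximation algorithm of [LP21]. It then packs Steiner trees, called guide trees, and searches each one by a recursion that combines centroids, isolating cuts [LP20, AKT21], cut thresholds [LP21] and changes of source. Zhang [Zha21] independently improved the first version of that algorithm to $\tilde O(n^2)$. Later work along this route reached $m^{1+o(1)}$ time, first with randomization [ALPS23] and then deterministically [AKL+25].

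**Other simplifications.** Kolmogorov [Kol22] reduces the problem to computing cuts along an ordering of the vertices. Closest to our aim is the work of Probst Gutenberg, Kyng, Yuan and Yuan [PKYY25]. They announce a simple reduction to max-flow, with total instance size $\tilde O(n^2)$ for weighted graphs and $\tilde O(m)$ for unweighted ones. As described in [KK25, Appendix A], it recurses on a partition of the terminals and relies on isolating cuts and symmetric submodularity. Our argument uses a short tree packing and has no isolating cuts. We know [PKYY25] only from its abstract and that description, so we make no line-by-line comparison with it.

**Borrowed ideas.** The following are not ours.

- Guiding a mincut search by a tree that the cut rarely crosses is due to Karger [Kar00].
- Packing Steiner trees in a sparsifier, by multiplicative weights [GK07] and Mehlhorn's algorithm, is from [AKL+22]. Section 3 is a shortened form of that construction. Lemma 3.1 is a loose form of a known bound [GB93], proved by the moat argument of [AKR95, GW95].
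- Discarding part of the guide to remove a crossing is from [AKL+22, Zha21]. Cutting one group of terminals from another also underlies isolating cuts.
- The contracted graphs of Section 5 are those of [GH61]. Making mincuts unique by perturbation is standard; see [AKT20].

To our knowledge, the reduction to pairs (Lemma 1.5), the search for their mincuts (Theorem 1.8) and the choice of pairs (Lemma 1.9) are new.

### 1.2 Overview of Techniques

**Notation.** A cut is a bipartition of the vertices, named by either side $S$, and $\delta(S)$ is its value. It *splits* a set $A$ if $A$ meets both sides. For disjoint sets $A,B$, an *$(A,B)$-mincut* is a set of least value that contains $A$ and avoids $B$. The graph $H/X$ is $H$ with $X$ contracted to one vertex. Its cuts are the cuts of $H$ that do not split $X$, with the same values.

Throughout, $n$ refers to the input graph. The letter $H$ denotes a connected graph with $h\le n$ vertices and integer weights at most $Wn^{O(1)}$.

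**Tools.**

- **(T1) Max-flow [BLL+21].** A maximum flow, and so an $(A,B)$-mincut, in $H$ can be computed in $\tilde O(|E(H)|+h^{1.5})$ time.
- **(T2) Cut sparsifiers [BK15].** In $\tilde O(|E(H)|)$ time one can compute a weighted graph on $V(H)$ with $\tilde O(h)$ edges whose cut function $\delta'$ satisfies $\delta(S)\le\delta'(S)\le2\delta(S)$ for all $S$.
- **(T3) Steiner trees [Meh88].** Given positive edge lengths and terminals $U$ in a connected graph, one can find in near-linear time a tree that spans $U$ and is no longer than a minimum spanning tree of the shortest-path metric on $U$.
- **(T4) Isolation lemma [MVV87].** Give each of at most $n$ elements an independent uniform weight in $\{1,\dots,R\}$. Then any fixed nonempty family of subsets has a unique lightest member with probability at least $1-n/R$.

Tools (T1) and (T2) fail with probability $h^{-c}$, for any desired constant $c$. This suffices when $h>n^{1/3}$. When $h\le n^{1/3}$, we use a deterministic $O(h^3)$-time max-flow algorithm [Kar74] and let $H$ be its own sparsifier. In both cases, w.h.p.:

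$$\text{a mincut or a sparsifier costs }\tilde O(nh)\text{ time, and the sparsifier has }m'\text{ edges with }(m')^2=\tilde O(nh).\tag{1}$$

We may assume $\log W\le n$, since otherwise the classical algorithm already meets the bound. There are then polynomially many randomized steps, and a union bound covers them all. A run that exceeds its time bound is stopped.

**Reduction to Paired Mincuts.** Suppose we match the terminals in pairs and find a mincut for each pair. Each part of the resulting partition contains at most one terminal of each pair, so it contains about half the terminals at most. This holds for every matching, however unbalanced the individual cuts are. We apply this observation to one range of cut values at a time.

**Problem 1.4 (Paired Mincuts).** The input is a graph $H$, a set $U$ of at least two terminals, and $\tau>0$. It is promised that every two terminals have a unique mincut in $H$, of value at least $\tau$. Call a cut *light* if its value is less than $2\tau$. Choose $\lfloor|U|/2\rfloor$ disjoint pairs of terminals. For each pair, output its mincut if that cut is light, and output "heavy" otherwise.

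**Lemma 1.5 (Reduction to Paired Mincuts).** *If Problem 1.4 can be solved w.h.p. in $\tilde O(nh)$ time, then Theorem 1.3 holds.*

**Guide Orders.** For a sequence $\pi$ of vertices, let $\operatorname{alt}_\pi(S)$ count the consecutive entries that lie on opposite sides of $S$. Deleting entries never increases this count. Fix the constant $\gamma=192$.

**Definition 1.6.** A *guide distribution* is a distribution over orderings $\pi$ of $U$ such that $\mathbb E[\operatorname{alt}_\pi(S)]\le\gamma$ for every light cut $S$.

**Theorem 1.7 (Constructing Guide Orders).** *For an instance of Problem 1.4, a guide distribution can be computed w.h.p. in $\tilde O(nh)$ time. Each sample from it takes $\tilde O(h)$ time.*

A cut with few alternations can be found by divide and conquer on the list of pairs. The two ends of a pair always stay in the same half of the list, which is why a single uncrossing argument suffices.

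**Theorem 1.8 (Mincuts Given a Guide Order).** *Fix a constant $\kappa$. Given $H$ and disjoint pairs $(a_1,b_1),\dots,(a_q,b_q)$, one can compute an $(a_i,b_i)$-cut for every $i$ in $\tilde O(nh)$ total time. W.h.p., the following holds for every $i$. If the $(a_i,b_i)$-mincut is unique and alternates at most $\kappa$ times along $a_1,b_1,\dots,a_q,b_q$, then it is the cut returned for pair $i$.*

Every pair that a cut separates adds an alternation. So we choose pairs that are rarely separated, again using the guide distribution.

**Lemma 1.9 (Choosing the Pairs).** *Given a guide distribution, one can find $\lfloor|U|/2\rfloor$ disjoint pairs of terminals in $\tilde O(h^2)$ time such that, w.h.p., every light mincut between two terminals separates at most $K=\Theta(\log n)$ of the pairs.*

We prove Theorem 1.8 in Section 2, Theorem 1.7 in Section 3, Lemma 1.9 in Section 4 and Lemma 1.5 in Section 5.

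**Putting it all together: Proof of Theorem 1.3.** By Lemma 1.5, it is enough to solve Problem 1.4. Compute a guide distribution, and fix pairs $(a_i,b_i)$ by Lemma 1.9. Then perform $\Theta(K\log n)$ independent trials, each as follows.

1. Keep each pair independently with probability $1/K$.
2. Draw a fresh order $\pi$, and sort the kept pairs by the position of $a_i$ in $\pi$.
3. Apply Theorem 1.8 to this list with $\kappa=2\gamma+2$.

For each pair, output the cheapest cut found for it if that cut is light, and "heavy" otherwise. The total time is $\tilde O(nh)$.

Every cut found for a pair separates that pair, so a pair whose mincut is not light is answered correctly. Now let $(a_i,b_i)$ have a light mincut $M$. With probability at least $\frac1K(1-\frac1K)^{K-1}\ge\frac1{eK}$, a trial keeps this pair and none of the other pairs that $M$ separates. Independently, $\operatorname{alt}_\pi(M)\le2\gamma$ with probability at least $1/2$, by Markov's inequality.

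Suppose both events occur. The sorted vertices $a_j$ form a subsequence of $\pi$, so $M$ alternates at most $2\gamma$ times along them. Inserting $b_j$ directly after $a_j$ adds no alternation when $j\ne i$, and at most two when $j=i$. Hence Theorem 1.8 returns $M$. W.h.p., this happens in at least one trial for every such pair. ∎

## 2 Mincuts Given a Guide Order

This section proves Theorem 1.8. For a list $L$ of pairs, let $V(L)$ be the set of their endpoints, and put $d=\lceil\log_2q\rceil$. The procedure below depends on a set $D\subseteq\{0,\dots,d-1\}$ of depths at which it does not contract.

> **Algorithm 1.** $\mathrm{Split}(H,L,j)$
>
> 1. If $L$ is a single pair, report a mincut for it in $H$ and return.
> 2. Divide $L$ into its first half $L_1$ and its second half $L_2$, with lengths differing by at most one.
> 3. If $j\in D$, set $H_1=H_2=H$. Otherwise compute a $(V(L_1),V(L_2))$-mincut $Y_1$ with complement $Y_2$, and set $H_1=H/Y_2$ and $H_2=H/Y_1$.
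> 4. Call $\mathrm{Split}(H_1,L_1,j+1)$ and $\mathrm{Split}(H_2,L_2,j+1)$.

We run $\mathrm{Split}(H,L,0)$ on the full list once for every $D$ with $|D|\le\kappa$. Each pair receives the cheapest cut reported for it, with the contractions undone.

### 2.1 Correctness

**Lemma 2.1.** *Let $M$ be the unique $(a,b)$-mincut of a graph, and let $Y$ be an $(A,B)$-mincut with $a,b\in B$. If $M$ does not split $A$, then it does not split $Y$.*

*Proof.* Name the sides so that $A\subseteq M$. The set $M\cap Y$ contains $A$ and avoids $B$, so $\delta(M\cap Y)\ge\delta(Y)$. By submodularity,
$$\delta(M\cup Y)\le\delta(M)+\delta(Y)-\delta(M\cap Y)\le\delta(M).$$
Since $a,b\notin Y$, the sets $M\cup Y$ and $M$ contain the same one of $a,b$. Uniqueness gives $M\cup Y=M$. ∎

The endpoints of the current list are never contracted, so every reported cut separates its pair.

Fix a pair $(a,b)$ whose unique mincut $M$ alternates at most $\kappa$ times. Follow the calls whose list contains this pair, and let $L'_j$ be the half that does not contain it at depth $j$. The lists $L'_j$ do not depend on $D$, and they are disjoint contiguous pieces of the full list. Each piece that $M$ splits contains an alternation. Therefore
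$$D=\{j: M\text{ splits }V(L'_j)\}$$
has at most $\kappa$ elements, and the algorithm tries this set.

In that run, $M$ remains a cut of the current graph at every depth, and so remains its unique $(a,b)$-mincut. Indeed, at a depth in $D$ the graph does not change. At any other depth $j$, apply Lemma 2.1 in the current graph, with $A=V(L'_j)$ and $B$ the endpoints of the other half. It shows that $M$ does not split the set being contracted. The last call therefore reports $M$.

### 2.2 Running Time

Give a call on a graph with $h'$ vertices the size $h'-2\ge0$. At a depth outside $D$, the two children have $h'+2$ vertices in total, so their sizes add up to that of their parent. At a depth in $D$, the total size doubles.

Each depth has at most $q\le h/2$ calls, so its graphs have at most $2^\kappa(h-2)+2q=O(h)$ vertices in total. There are $d+1$ depths and at most $(d+1)^\kappa$ choices of $D$. By (1), all mincuts and contractions take $\tilde O(nh)$ time. Undoing the contractions takes $\tilde O(h)$ time for each of the $\tilde O(q)$ reported cuts. This proves Theorem 1.8. ∎

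## 3 Constructing Guide Orders

This section proves Theorem 1.7. Let $H'$ be a sparsifier of $H$, with $m'$ edges and weights $w'$. Every cut that splits $U$ has value at least $\tau$ in $H'$, and every light cut has value less than $4\tau$ in $H'$. We find a random tree spanning $U$ that uses each edge $e$ with probability $O(w'(e)/\tau)$, and list the terminals along it.

### 3.1 Steiner Trees vs Steiner Mincut

**Lemma 3.1.** *For any positive edge lengths $\ell$ on $H'$, the tree $T$ returned by (T3) satisfies $\ell(T)\le\frac4\tau\sum_ew'(e)\ell(e)$.*

*Proof.* For $t>0$, join two terminals if their distance is at most $2t$, and let $c(t)$ be the number of components. A minimum spanning tree of the metric on $U$ has exactly $c(t)-1$ edges longer than $2t$. Hence
$$\ell(T)\le2\int_0^\infty(c(t)-1)\,dt.$$

For each component $C$, let $B_C$ be the set of vertices within distance $t$ of $C$. These sets are disjoint. If $c(t)\ge2$, each of them splits $U$. So $\tau(c(t)-1)\le\sum_C\delta'(B_C)$ for every $t$.

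Let $d_u$ be the distance from $u$ to $U$. Suppose that an edge $uv$ has $u\in B_C$ and $v\notin B_C$. By disjointness, every terminal nearest to $u$ lies in $C$, so $d_u\le t<d_u+\ell(uv)$. Thus each of the two orientations of an edge $e$ contributes to the sum only for $t$ in an interval of length $\ell(e)$, and to at most one term for each $t$. Integrating gives
$$\tau\int_0^\infty(c(t)-1)\,dt\le2\sum_ew'(e)\ell(e).\qquad∎$$

### 3.2 Packing by Multiplicative Weights

Put $\beta=\lceil4\log_2n\rceil$, so that $m'\le2^{\beta/2}$.

> **Algorithm 2.** Start with load $x(e)=0$ on every edge. While $x(e)<\beta w'(e)$ for all $e$:
>
> 1. Compute a tree $T$ by (T3), with lengths $\ell(e)=2^{x(e)/w'(e)}/w'(e)$.
> 2. Record $T$ with value $y=\min_{e\in T}w'(e)$, and add $y$ to $x(e)$ for every $e\in T$.

To sample, pick a recorded tree with probability proportional to its value, and list the terminals in depth-first order. (Rounding the weights $w'$ and the lengths up to powers of two keeps all numbers to $O(\log nW)$ bits. This changes only the constant $\gamma$.)

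*Proof of Theorem 1.7.* Each iteration raises $x(e)/w'(e)$ by $1$ on some edge, so there are at most $\beta m'$ iterations. They take $\tilde O((m')^2)=\tilde O(nh)$ time, by (1). With cumulative values stored, a sample takes $\tilde O(h)$ time.

Let $\Phi=\sum_e2^{x(e)/w'(e)}=\sum_ew'(e)\ell(e)$. Since $2^z\le1+z$ on $[0,1]$, an iteration increases $\Phi$ by at most $y\,\ell(T)$. By Lemma 3.1, this is at most $4y\Phi/\tau$. Let $X$ be the total recorded value. At the end,
$$2^\beta\le\Phi\le m'\exp(4X/\tau)\le2^{\beta/2}\exp(4X/\tau),$$
so $X\ge\beta\tau(\ln2)/8\ge\beta\tau/12$. Every final load is at most $(\beta+1)w'(e)\le2\beta w'(e)$. The sampled tree therefore contains $e$ with probability
$$x(e)/X\le24\,w'(e)/\tau.$$

In expectation, a light cut $S$ contains at most $24\cdot4=96$ edges of the sampled tree. The depth-first walk traverses each tree edge twice, and it crosses $S$ between any two consecutive terminals on opposite sides. Hence $\mathbb E[\operatorname{alt}_\pi(S)]\le192=\gamma$. ∎

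## 4 Choosing the Pairs

*Proof of Lemma 1.9.* Start with all terminals unmatched. While $k\ge2$ of them remain, draw a fresh order from the guide distribution and delete the matched terminals from it. Then match one of its $k-1$ consecutive pairs, chosen uniformly at random. This takes $\tilde O(h^2)$ time in total.

Fix a light cut $S$, and let $Z$ be the number of chosen pairs that it separates. Whatever happened earlier, the step with $k$ unmatched terminals increases $Z$ with probability at most $\gamma/(k-1)$. Therefore
$$\mathbb E[2^Z]\le\prod_{k=2}^{n}\Big(1+\frac\gamma{k-1}\Big)\le(en)^\gamma.$$
For $K=\lceil\gamma\log_2(en)+(c+2)\log_2n\rceil$, Markov's inequality gives $\Pr[Z>K]\le n^{-c-2}$.

Mincuts between terminals are unique, so there are fewer than $n^2$ of them, and they are fixed before the pairs are drawn. A union bound finishes the proof. ∎

## 5 Reduction to Paired Mincuts

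This section proves Lemma 1.5.

### 5.1 Preliminaries

**Unique mincuts.** Fix a vertex $r$ and put $R=n^{c+3}$. Multiply all weights by $nR$. For each $v\ne r$, add an independent uniform amount $\rho(v)\in\{1,\dots,R\}$ to the edge $rv$, creating that edge if necessary. The new graph is connected. A set $S\not\ni r$ now has value
$$nR\,\delta(S)+\rho(S),\qquad\text{where }\rho(S)=\sum_{v\in S}\rho(v)<nR.$$

For each pair of vertices, apply (T4) to its original mincuts, named by their sides avoiding $r$. W.h.p., every pair has a unique mincut in the new graph, and this cut is also an original mincut. So a Gomory-Hu tree of the new graph becomes one of the original graph when its weights are divided by $nR$ and rounded down.

From now on $G$ denotes the new graph, and $\mathcal T$ is a Gomory-Hu tree of it. Call the cuts of its $n-1$ edges *tree cuts*. By uniqueness, the mincut of any pair is the tree cut of an edge on the path joining that pair.

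**Cells.** The algorithm maintains a set $\mathcal F$ of tree cuts, each stored explicitly. Deleting the corresponding edges breaks $\mathcal T$ into components, which we call *cells*. For a cell $P$, let $G_P$ be $G$ with each component of $\mathcal T-P$ contracted to one vertex.

**Lemma 5.1.** *Any two vertices of a cell $P$ have the same unique mincut in $G_P$ as in $G$. The graphs $G_P$ have fewer than $3n$ vertices in total, and they can all be built from $\mathcal F$ in $\tilde O(n^2)$ time.*

*Proof.* The mincut of two vertices of $P$ belongs to a tree edge inside $P$, so it splits no component of $\mathcal T-P$. Each such component is attached to $P$ by one deleted edge. The total number of vertices is therefore $n+2|\mathcal F|<3n$.

Name each cut of $\mathcal F$ by its side avoiding $r$. Together with $V$, these sets form a laminar family, whose inclusion tree can be built in $O(n^2)$ time by inserting the sets from largest to smallest. Each cell is a member $X$ minus its children. Its graph is obtained by contracting each child, and also $V\setminus X$ if that is nonempty.

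Number the vertices so that every member is an interval, and compute two-dimensional prefix sums of the adjacency matrix. Each vertex of $G_P$ is a union of at most two intervals, so each edge weight of $G_P$ takes $O(1)$ operations. There are at most $\sum_P|V(G_P)|^2\le3n^2$ such weights. ∎

Once $\mathcal F$ contains all $n-1$ tree cuts, every cell is a single vertex and the inclusion tree is $\mathcal T$.

### 5.2 The Gomory-Hu Tree Algorithm

> **Algorithm 3.** Start with $\mathcal F=\emptyset$. For $\tau=1,2,4,\dots$, until $|\mathcal F|=n-1$, run the following *phase*.
>
> Mark every vertex *active*, and perform $\lceil\log_2n\rceil$ *rounds*. In each round:
>
> 1. Build the cells and their graphs.
> 2. For each cell $P$ whose set $U$ of active vertices has $|U|\ge2$, solve Problem 1.4 on $(G_P,U,\tau)$.
> 3. For each returned pair $(a,b)$, deactivate $b$ if the answer is "heavy". Otherwise add the returned cut to $\mathcal F$.

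**Correctness.** Assume that all calls succeed.

**Lemma 5.2.** *At the start of phase $\tau$, the set $\mathcal F$ consists of exactly the tree cuts of value less than $\tau$.*

*Proof.* This holds for $\tau=1$, because $G$ is connected and has integer weights. Assume it for $\tau$. Throughout the phase, the mincut of two vertices in one cell is a tree cut outside $\mathcal F$, so its value is at least $\tau$. By Lemma 5.1, every call satisfies the promise of Problem 1.4, and every cut added is a tree cut of value less than $2\tau$.

Write $u\sim v$ if $u=v$ or $\lambda(u,v)\ge2\tau$. This is an equivalence relation, since a cut separating $u$ from $v$ separates any third vertex from one of them. No cut of $\mathcal F$ splits a class, so each cell is a union of classes. Each class always has an active vertex, because a vertex is deactivated only when its partner is equivalent to it and stays active in that round.

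In a round, each pair is either separated or loses an active vertex. So every new cell inside $P$ has at most $\lceil|U|/2\rceil$ active vertices. After $\lceil\log_2n\rceil$ rounds, each cell has one active vertex and is therefore a single class.

The ends of a tree edge of weight less than $2\tau$ are inequivalent. They now lie in different cells, so the cut of that edge is in $\mathcal F$. ∎

**Running time.** Every cut has value at most $Wn^{O(1)}$. By Lemma 5.2, the algorithm finds all tree cuts within $O(\log nW)$ phases. By Lemma 5.1, the calls in one round take
$$\sum_P\tilde O\big(n\,|V(G_P)|\big)=\tilde O(n^2)$$
time. The same bound covers building the graphs, writing the at most $n/2$ returned cuts as subsets of $V$, and removing duplicates. The whole algorithm thus takes $\tilde O(n^2)$ time.

Finally, one traversal of the tree from each vertex solves APMF in $O(n^2)$ time. This proves Lemma 1.5 and completes the proof of Theorem 1.3. ∎

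## 6 Conclusion

A Gomory-Hu tree can be built in nearly quadratic time without solving a single-source problem. It is enough to separate the pairs of one well-chosen matching in each round.

We chose constants for ease of checking. The power of the logarithm grows linearly with $\kappa$, and with our constants it is several hundred. Replacing the factor $2$ by $1+\varepsilon$ in the sparsifier, the potential and the phases brings $\kappa$ down to $10$.

It would be interesting to find an equally short construction of guide orders that uses only polylogarithmically many max-flows. That is the main obstacle to obtaining the almost-linear bound of [ALPS23] by this argument.

## References

- [AKL+22] A. Abboud, R. Krauthgamer, J. Li, D. Panigrahi, T. Saranurak, O. Trabelsi. Breaking the cubic barrier for all-pairs max-flow: Gomory-Hu tree in nearly quadratic time. FOCS 2022. arXiv:2111.04958.
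- [AKL+25] A. Abboud, R. Kyng, J. Li, D. Panigrahi, M. Probst Gutenberg, T. Saranurak, W. Yuan, W. Yuan. Deterministic almost-linear-time Gomory-Hu trees. FOCS 2025. arXiv:2507.20354.
- [AKR95] A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. *SIAM J. Comput.* 24, 1995.
- [AKT20] A. Abboud, R. Krauthgamer, O. Trabelsi. Cut-equivalent trees are optimal for min-cut queries. FOCS 2020.
- [AKT21] A. Abboud, R. Krauthgamer, O. Trabelsi. Subcubic algorithms for Gomory-Hu tree in unweighted graphs. STOC 2021.
- [ALPS23] A. Abboud, J. Li, D. Panigrahi, T. Saranurak. All-pairs max-flow is no harder than single-pair max-flow: Gomory-Hu trees in almost-linear time. FOCS 2023.
- [BHKP07] A. Bhalgat, R. Hariharan, T. Kavitha, D. Panigrahi. An $\tilde O(mn)$ Gomory-Hu tree construction algorithm for unweighted graphs. STOC 2007.
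- [BK15] A. Benczúr, D. Karger. Randomized approximation schemes for cuts and flows in capacitated graphs. *SIAM J. Comput.* 44, 2015.
- [BLL+21] J. van den Brand, Y. T. Lee, Y. P. Liu, T. Saranurak, A. Sidford, Z. Song, D. Wang. Minimum cost flows, MDPs, and $\ell_1$-regression in nearly linear time for dense instances. STOC 2021.
- [GB93] M. Goemans, D. Bertsimas. Survivable networks, linear programming relaxations and the parsimonious property. *Math. Programming* 60, 1993.
- [GH61] R. Gomory, T. C. Hu. Multi-terminal network flows. *J. SIAM* 9, 1961.
- [GK07] N. Garg, J. Könemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. *SIAM J. Comput.* 37, 2007.
- [GW95] M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. *SIAM J. Comput.* 24, 1995.
- [Kar74] A. Karzanov. Determining the maximal flow in a network by the method of preflows. *Soviet Math. Doklady* 15, 1974.
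- [Kar00] D. Karger. Minimum cuts in near-linear time. *J. ACM* 47, 2000.
- [KK25] Y. Kenneth-Mordoch, R. Krauthgamer. Faster all-pairs minimum cut: bypassing exact max-flow. arXiv:2511.10036.
- [Kol22] V. Kolmogorov. OrderedCuts: a new approach for computing Gomory-Hu tree. arXiv:2208.02000.
- [LP20] J. Li, D. Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. FOCS 2020.
- [LP21] J. Li, D. Panigrahi. Approximate Gomory-Hu tree is faster than $n-1$ max-flows. STOC 2021.
- [Meh88] K. Mehlhorn. A faster approximation algorithm for the Steiner problem in graphs. *Inform. Process. Lett.* 27, 1988.
- [MVV87] K. Mulmuley, U. Vazirani, V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica* 7, 1987.
- [PKYY25] M. Probst Gutenberg, R. Kyng, W. Yuan, W. Yuan. A simple and fast reduction from Gomory-Hu trees to polylog maxflows. arXiv:2509.02520.
- [Zha21] T. Zhang. Gomory-Hu trees in quadratic time. arXiv:2112.01042.
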